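\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\REV}{\operatorname{REV}}
\newcommand{\BREV}{\operatorname{BREV}}
\newcommand{\SREV}{\operatorname{SREV}}
\newcommand{\BVCG}{\operatorname{BVCG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Poisson Comparison and Improved Approximation Bounds\\
for Simple Auctions with One or Many Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare simple and optimal auctions for additive bidders and independent items. For one bidder, let $\REV$, $\SREV$ and $\BREV$ be the optimal revenue, the revenue of separate selling, and the revenue of grand bundling. We prove
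\[
 \REV\le\SREV+\tfrac{11}{8}\BREV\le2.375\max\{\SREV,\BREV\}.
\]
This improves the factor $1+\pi^2/6$ of Huang (2026) and the factor $2.5$ of Giannakopoulos and Hahn (2026). The best known lower bound is $2.19$.

The same inequality holds for any number of bidders, even if their values for each item are arbitrarily correlated. Bundling then becomes the VCG auction with entry fees, and $\REV$ is the optimal dominant-strategy revenue. In this setting Yao (SODA 2015) obtained a factor of $69$.

We also show that the coefficient of bundling can be lowered to $1+\varepsilon$ if the coefficient of separate selling is raised to $\log\log(1/\varepsilon)+O(1)$. The leading term is optimal, already for one bidder.
\end{abstract}

\section{Introduction}

A seller who faces one additive bidder with independent item values has two obvious options: post a price for each item, or post one price for everything. Neither option alone approximates the optimal revenue within a constant~\cite{HN17}. Babaioff, Immorlica, Lucier, and Weinberg~\cite{BILW20} showed that the better of the two does, with a factor of $6$. The exact worst-case factor is still unknown.

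Ma and Simchi-Levi~\cite{MS21} lowered the factor to $5.2$, and there has been rapid progress this year. Cai et al.~\cite{Cai26} obtained $3.52$. Huang~\cite{Hua26} proved $\REV\le\SREV+(\pi^2/6)\BREV$, which gives $2.645$. Giannakopoulos and Hahn~\cite{GH26} then reached $2.5$. Over the same period the lower bound rose from Rubinstein's $2$~\cite{Rub16} to $2.11$~\cite{Hua26} and $2.19$~\cite{GH26}.

These results concern a single bidder. With several bidders, the counterpart of bundling is the VCG auction with entry fees. Yao~\cite{Yao15} proved a factor of $69$ for deterministic auctions of this kind, assuming only that different items are independent. Cai, Devanur, and Weinberg~\cite{CDW16} proved a factor of $8$ when the bidders are independent as well.

We strengthen Huang's inequality in three ways. We lower its constant, we extend it to any number of correlated bidders at no loss, and we determine, to leading order, the cost of pushing the coefficient of bundling down to one.

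\subsection{Our Results}

There are $n$ additive bidders and $m$ items. Values for different items are independent, while the $n$ values for one item may have any joint distribution. We write $\REV$ for the optimal revenue of a dominant-strategy truthful auction, $\SREV$ for the revenue of selling each item separately, and $\BVCG$ for the revenue of VCG with entry fees. When $n=1$, $\BVCG$ equals $\BREV$. Section~\ref{sec:prelim} gives the definitions.

\paragraph{An Improved Approximation.}
Our main result has the same constant for every number of bidders.

\begin{theorem}[Independent items]\label{thm:main}
For any number of bidders,
\[
 \REV\le\SREV+\frac{11}{8}\BVCG\le\frac{19}{8}\max\{\SREV,\BVCG\}.
\]
In particular, $\REV\le\SREV+\frac{11}{8}\BREV$ for one bidder.
\end{theorem}

The one-bidder ratio therefore lies in $[2.19,2.375]$. We do not determine its exact value. For many bidders, the proof uses only deterministic auctions that give each item to a highest bidder or to nobody. The proof also covers one bidder with production costs, the setting of the factor $5.2$ in~\cite{MS21}; see the end of Section~\ref{sec:poisson}.

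\paragraph{Bundling with Coefficient Near One.}
When separate selling earns very little, Theorem~\ref{thm:main} still allows bundling to lose a constant factor. Our second result shows that it does not, and gives the optimal rate.

\begin{theorem}[The trade-off between the coefficients]\label{thm:tradeoff}
For any number of bidders and every $0<\varepsilon\le1/2$,
\[
 \REV\le\Bigl(\log\log(1+1/\varepsilon)+\frac72\Bigr)\SREV+(1+\varepsilon)\BVCG.
\]
Conversely, if $\REV\le\alpha\SREV+(1+\varepsilon)\BREV$ holds for all one-bidder instances, then $\alpha\ge(1-o(1))\log\log(1/\varepsilon)$ as $\varepsilon\to0$.
\end{theorem}

\subsection{Our Techniques}

We describe the proof of Theorem~\ref{thm:main} for one bidder.

\paragraph{Capping the items.}
Cap each value at the level where its capped mean equals its monopoly revenue, and let $Z_j$ be the excess of item $j$ over its cap. Separate selling pays for the capped parts. What remains is the sum of the utility increments caused by the $Z_j$, minus the utility itself. Utility is at least the increment of the largest excess, so the remainder is at most $\E[\sum_jZ_j-\max_jZ_j]$. Bounds of this form appear in~\cite{CDW16,GH26}.

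\paragraph{Removing more than one item.}
That estimate removes the largest excess and pays for all the others. One can continue: after the first removal, a second item may be removed whenever its own increment has not been used up. The bookkeeping is simple if the excesses are the points of a Poisson process. We scan the points from largest to smallest while maintaining a nonnegative martingale, which records how much can still be removed. If $K(t)$ is the expected number of points above $t$, the remainder is at most $\int\Gamma(K(t))\,dt$ for an explicit convex function $\Gamma$. For $K\le1$, $\Gamma(K)$ is the probability of seeing at least two points. Thus in this range only the second-largest point is paid for.

\paragraph{Comparison with a Poisson process.}
General items are not Poisson. We show that $Z_j$ may be replaced by any Poisson sum, plus a constant, that dominates it in the increasing concave order. We then construct such a sum from the Laplace transform of item $j$. Its truncated mean intensity is a positive combination of two logarithmic Laplace transforms. These add over independent items, and the bundle revenue bounds their sum. Since $\Gamma$ is convex, the final estimate is largest when the bundle value has the equal-revenue distribution. One explicit integral remains.

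Every step tolerates item prices set by other bidders and a constant added to the bundle value. This is why the extension to many bidders costs nothing.

\subsection{Related Work}

The closest papers are~\cite{Hua26} and~\cite{GH26}. From Huang we take the idea of subtracting utility from total value and charging the variation of the result to one-item terms. He does this by tensorizing cumulative entropy, and we use a martingale on Poisson space. From Giannakopoulos and Hahn we take item-dependent caps; Lemma~\ref{lem:caps} is a version of the step behind their master inequality. They also use the bundle revenue to control exponentially weighted tail integrals. Our removal rule can be read as a flow in the duality framework of~\cite{CDW16}.

Section~\ref{sec:reduction} follows Yao's reduction from many bidders to one~\cite{Yao15}, which in turn extends Ronen's lookahead auction~\cite{Ron01}. The factor $8$ of~\cite{CDW16} is proved against the larger Bayesian optimum, for independent bidders, so Theorem~\ref{thm:main} does not subsume it. The coupling in Lemma~\ref{lem:sweep} is the balayage construction of Chacon and Walsh~\cite{CW76}. The upper bound in Theorem~\ref{thm:tradeoff} is a core--tail argument~\cite{LY13,BILW20} with an exponential moment in place of the variance. Its lower bound uses the concentrated group of items from~\cite{Rub16,Hua26}.

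\section{Preliminaries}\label{sec:prelim}

Bidder $i$ has value $V_{ij}\ge0$ for item $j$. The vectors $(V_{1j},\dots,V_{nj})$ are independent across $j$. An auction maps reports to allocation probabilities $x_{ij}$, with $\sum_ix_{ij}\le1$, and to expected payments $p_i$. We require that, whatever the others report, truthful reporting is optimal and gives nonnegative utility. The supremum of expected revenue over these auctions is $\REV$. We may assume that payments are nonnegative, by subtracting from each payment that of the zero report.

For a scalar $X\ge0$, let $\REV(X):=\sup_{t\ge0}t\Pr[X\ge t]$. We write $a\wedge b$ and $a\vee b$ for minimum and maximum. Logarithms are natural.

\paragraph{Simple Auctions.}
$\SREV$ is the sum over items of the optimal single-item revenues. Let $\tau_{ij}$ be the highest bid on item $j$ among the bidders other than $i$, or zero if $n=1$. Bidder $i$ \emph{wins} item $j$ if her bid is highest, with ties broken by index. In VCG with entry fees, bidder $i$ is quoted a fee $e_i\ge0$ that depends only on the other reports. If $\sum_j(V_{ij}-\tau_{ij})^+\ge e_i$, she pays the fee and buys each item she wins at price $\tau_{ij}$. Otherwise she receives and pays nothing. This auction is truthful, and $\BVCG$ is its revenue under the best fees. We assume $\SREV$ and $\BVCG$ are finite, since otherwise there is nothing to prove.

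\paragraph{Probabilistic Tools.}
Harris's inequality says that nondecreasing functions of independent random variables are nonnegatively correlated~\cite{Har60}. For a Poisson process $N$ with $\sigma$-finite intensity $\nu$, we use the Mecke formula and the exponential formula~\cite[Chapters 3 and 4]{LP17}:
\[
 \E\sum_{z\in N}F(z,N)=\int\E F(z,N+\delta_z)\,\nu(dz),
 \qquad
 \E\prod_{z\in N}(1-g(z))=\exp\Bigl(-\int g\,d\nu\Bigr).
\]
Here $F$ is nonnegative or integrable, and $0\le g\le1$.

\section{Reduction to One Bidder}\label{sec:reduction}

A \emph{priced instance} consists of one bidder with independent values $V=(V_1,\dots,V_m)$, prices $\tau_j\ge0$, and a constant $\sigma\ge0$. Put
\[
 Y_j:=(V_j-\tau_j)^+,\quad S:=\sum_jY_j,\quad \rho_j:=\REV(Y_j),\quad \rho:=\sum_j\rho_j,\quad B:=\REV(\sigma+S).
\]
Fix a truthful mechanism $(x,p)$ for this bidder. Its utility $u(v):=v\cdot x(v)-p(v)$ is nonnegative, convex, nondecreasing, and $1$-Lipschitz in each coordinate, and $x(v)$ is a subgradient of $u$ at $v$. Its \emph{adjusted revenue} is
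\[
 A:=\E\Bigl[p(V)-\sum_jx_j(V)(V_j\wedge\tau_j)\Bigr]=\E\Bigl[\sum_jY_jx_j(V)-u(V)\Bigr].
\]

\subsection{From Priced Instances to Auctions}

The constant $\sigma$ will be the bidder's expected VCG payment. It appears on both sides of the inequality below, because a bidder who pays the entry fee also pays the VCG prices.

\begin{lemma}\label{lem:reduction}
Let $\alpha,\beta\ge0$. Suppose $\sigma+A\le\alpha\rho+\beta B$ for every priced instance with bounded values and every truthful mechanism. Then $\REV\le\alpha\SREV+\beta\BVCG$ for any number of bidders.
\end{lemma}
\begin{proof}
The hypothesis extends to unbounded values. Conditioning on $\max_jV_j\le M$ preserves independence and lowers each value stochastically, so it does not increase $\rho$ or $B$. The integrand defining $A$ is bounded below, so the conditional value of $A$ converges to $A$ as $M\to\infty$.

Fix an auction and a bidder $i$, and condition on the other bidders' values. Her values remain independent, and she faces a truthful one-bidder mechanism. Use the prices $\tau_{ij}$, and let $\sigma_i$ be the conditional mean of $P_i:=\sum_j\tau_{ij}\one_{\{i\text{ wins }j\}}$. This gives a priced instance, whose quantities we mark with the index $i$. We need three facts.

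First, $V_{ij}\wedge\tau_{ij}$ is at most the second-highest value for item $j$, and $\sum_iP_i$ is the sum of these second-highest values. Since $\sum_ix_{ij}\le1$, the auction's revenue is at most $\sum_i\E[\sigma_i+A_i]$.

Second, $\sum_i\E[\rho_i]\le\SREV$. Indeed, offer item $j$ to bidder $i$ at price $\tau_{ij}+s$, where $s>0$ depends only on the other values for that item. At most one bidder accepts, and the conditional revenue from $i$ is at least $s\Pr[Y_{ij}\ge s]$.

Third, $\sum_i\E[B_i]\le\BVCG$. Both $P_i$ and $S_i$ are nondecreasing in bidder $i$'s values. By Harris's inequality, the fee $e$ earns conditional revenue
\[
 \E\bigl[(e+P_i)\one_{\{S_i\ge e\}}\bigr]\ge(e+\sigma_i)\Pr[S_i\ge e].
\]
The supremum of the right side over $e\ge0$ is $B_i$.

In the last two facts, nearly optimal $s$ and $e$ can be chosen rational, and hence measurably. Combining the three facts with the hypothesis proves the lemma.
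\end{proof}

\subsection{Capping the Items}

From now on, values are bounded. Choose caps $\kappa_j\ge0$, and put
\[
 c_j:=\tau_j+\kappa_j,\qquad Z_j:=(V_j-c_j)^+=(Y_j-\kappa_j)^+.
\]
The following quantity adds up the utility increments above the caps and subtracts utility once:
\[
 \Delta:=\E\Bigl[\sum_j\bigl(u(V_{-j},c_j+Z_j)-u(V_{-j},c_j)\bigr)-u(V)\Bigr].
\]

\begin{lemma}\label{lem:caps}
For any caps, $A\le\sum_j\max\{\rho_j,\E[Y_j\wedge\kappa_j]\}+\Delta$.
\end{lemma}
\begin{proof}
Fix $j$ and $v_{-j}$, and let $g(z):=u(v_{-j},z)$. Then $x_j(v_{-j},z)\le g'_+(z)$. It suffices to show
\[
 \E[Y_jg'_+(V_j)]\le\max\{\rho_j,\E[Y_j\wedge\kappa_j]\}+\E[g(V_j\vee c_j)-g(c_j)].
\]
The right derivative $g'_+$ is a mixture, of total weight at most one, of the functions $\one_{\{z\ge s\}}$. So consider one such function. The last expectation is then $\E(V_j-s\vee c_j)^+$. If $s\ge c_j$, the left side is
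\[
 (s-\tau_j)\Pr[V_j\ge s]+\E(V_j-s)^+\le\rho_j+\E(V_j-s)^+.
\]
If $s<c_j$, it is at most $\E[Y_j]=\E[Y_j\wedge\kappa_j]+\E(V_j-c_j)^+$.
\end{proof}

\section{A Poisson Bound for Simple Auctions}\label{sec:poisson}

This section proves Theorem~\ref{thm:main}. We construct the removal rule, use it to bound $\Delta$, and then relate the bound to the bundle revenue.

\subsection{The Removal Rule}

Define a nondecreasing function $\gamma:[0,\infty)\to[0,1]$ by
\begin{equation}\label{eq:gamma}
 \gamma(k):=\begin{cases}
 ke^{-k}, & 0\le k\le1,\\
 e^{-k}\bigl(1+(e-1)(k-1)+(k-1)^2\bigr), & 1<k\le2,\\
 0.578, & 2<k\le3,\\
 0.627, & 3<k\le4,\\
 1, & k>4,
 \end{cases}
\end{equation}
and let $\Gamma(k):=\int_0^k\gamma$. In the next lemma, $f(k)$ is the fraction of a point at position $k$ that we remove.

\begin{lemma}\label{lem:rule}
Let $N$ be a unit-rate Poisson process on $(0,\infty)$. There is a process $f(k)\in[0,1]$, depending only on the points before $k$ and vanishing for $k>4$, such that for every $k$,
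\[
 1-\E[f(k)]\le\gamma(k)
 \qquad\text{and}\qquad
 1+\int_0^kf(s)\,ds-\sum_{s\in N,\ s\le k}f(s)\ge0.
\]
\end{lemma}
\begin{proof}
On $[0,4]$, maintain a balance $b$ with $b(0)=1$, and set $f(k):=b(k-)\wedge1$. The balance grows at rate $f$ and drops by $f$ at each point. At integer times, a balance in $(0,1)$ is rounded to $0$ or $1$ by an independent coin, preserving its mean. Then $b$ is a bounded nonnegative martingale with mean one. Hence
\[
 1-\E[f(k)]=\E(b(k)-1)^+,
\]
and this quantity is nondecreasing in $k$.

Suppose a unit interval starts with integer balance $g\ge1$, and let $N_s$ count its points up to elapsed time $s\le1$. While $N_s<g$, the balance is $g+s-N_s$. If the $g$th point arrives at elapsed time $y$, the balance becomes $y$. It then equals $ye^{s-y}\le1$ until the next point, which takes it to zero. In all cases,
\[
 (b-1)^+=(g-1+s-N_s)^+.
\]
In particular, the interval ends with an integer balance after rounding. This balance equals $h\ge2$ exactly when $N_1=g+1-h$. The probability of balance one is then determined by $\E[b]=1$.

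The displayed formula gives $\E(b(k)-1)^+=ke^{-k}$ on $[0,1]$. At time one, the balances $1$ and $2$ have probabilities $1-2/e$ and $1/e$. So at time $1+s$ the expectation is
\[
 (1-2/e)se^{-s}+e^{-1}(1+s+s^2)e^{-s},
\]
which is the second line of~\eqref{eq:gamma}. Continuing the recursion, the positive balances $1,2,\dots$ have the following probabilities, rounded to six decimals:
\begin{align*}
 \text{time }2:&\quad 0.128906,\ 0.232544,\ 0.135335;\\
 \text{time }3:&\quad 0.079119,\ 0.157864,\ 0.135335,\ 0.049787.
\end{align*}
These give $\E(b(3)-1)^+<0.578$ and $\E(b(4)-1)^+<0.627$.

Finally, average $f$ over the coins, and set it to zero after time $4$. Given $N$, each rounding has mean zero. The second expression in the lemma is therefore $\E[b(k\wedge4)\mid N]\ge0$.
\end{proof}

\subsection{The Poisson Comparison}

We will couple each excess $Z_j$ with a Poisson sum. The coupling must preserve concavity, and the classical balayage construction~\cite{CW76} does so.

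\begin{lemma}\label{lem:sweep}
Let $X,Z\ge0$, where $Z$ has finite support, $X$ is integrable, and $\E[Z\wedge t]\le\E[X\wedge t]$ for all $t\ge0$. There is a Markov kernel on $[0,\infty)$ that carries the law of $X$ to the law of $Z$ and has the following properties.
\begin{enumerate}
\item $\E[Z\mid X=x]\le x$ for every $x\ge0$.
\item If $g$ is nondecreasing, so is $x\mapsto\E[g(Z)\mid X=x]$. If $g$ is also concave, so is this function.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\phi_X(t):=\E[X\wedge t]$ is concave, nondecreasing, and bounded, and it determines the law of $X$. The function $\phi_Z$ is the minimum of finitely many lines with nonnegative slopes and intercepts. Take one such line $\ell$. The set where $\phi_X>\ell$ is empty or an interval $(a,b)$, and $\phi_X=\ell$ at its finite endpoints.

If $b<\infty$, move each $x\in(a,b)$ randomly to $a$ or $b$, preserving its mean. This step replaces a test function by its chord on $[a,b]$. If $b=\infty$, then $\ell$ is horizontal, and we replace $x$ by $x\wedge a$. Either step has both properties and changes $\phi_X$ into $\phi_X\wedge\ell$. The properties are preserved under composition. After all lines are processed, the function is $\phi_X\wedge\phi_Z=\phi_Z$.
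\end{proof}

Let $d_j\ge0$, and let $K_j:(0,\infty)\to[0,\infty)$ be continuous, nonincreasing, and integrable. Take independent Poisson processes $N_j$ with intensities given by $\nu_j((t,\infty))=K_j(t)$, and put
\begin{equation}\label{eq:X}
 X_j:=d_j+\sum_{z\in N_j}z,\qquad d:=\sum_jd_j,\qquad K:=\sum_jK_j.
\end{equation}

\begin{theorem}[Poisson comparison]\label{thm:poisson}
If $\E[Z_j\wedge t]\le\E[X_j\wedge t]$ for all $j$ and $t$, then
\[
 \Delta\le d+\int_0^\infty\Gamma(K(t))\,dt.
\]
\end{theorem}
\begin{proof}
We may assume that each $Z_j$ has finite support. Indeed, rounding the excesses down to a fine grid preserves the hypothesis, and it changes $\Delta$ by arbitrarily little because $u$ is Lipschitz.

Define $w(V):=\sum_jZ_j-u(V)$ and
\[
 g_j(y;v_{-j}):=y-u(v_{-j},c_j+y)+u(v_{-j},c_j).
\]
As a function of $y$, $g_j$ is concave and nondecreasing, and it vanishes at zero. By the definition of $\Delta$,
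\begin{equation}\label{eq:delta}
 \Delta=\E[w(V)]-\sum_j\E[g_j(Z_j;V_{-j})].
\end{equation}

\emph{Moving to Poisson space.}
Generate $V$ from $X$ independently in each coordinate. First draw $Z_j$ from $X_j$ using Lemma~\ref{lem:sweep}. If $Z_j>0$, set $V_j:=c_j+Z_j$. If $Z_j=0$, draw $V_j$ from its law conditioned on $V_j\le c_j$, or set $V_j:=c_j$ if that event is null. Then $V$ has the correct distribution. Let
\[
 h(x):=\E[w(V)\mid X=x],\qquad \bar g_j(x):=\E[g_j(Z_j;V_{-j})\mid X=x].
\]
The function $h$ has at most linear growth. Since $u\ge0$, we have $h(x)\le\sum_jx_j$. The function $\bar g_j$ is nonnegative, and it is concave and nondecreasing in $x_j$.

Given $V_{-j}=v_{-j}$ and $Z_j=y$, the mean of $w(V)$ is
\[
 g_j(y;v_{-j})+\delta\one_{\{y=0\}}+(\text{a term independent of }y).
\]
Here $\delta\ge0$, because $u$ is nondecreasing and $V_j\le c_j$ when $y=0$. By Lemma~\ref{lem:sweep}, $\Pr[Z_j=0\mid X_j=x_j]$ is nonincreasing in $x_j$. Writing $\mathbf e_j$ for the $j$th unit vector, we obtain
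\begin{equation}\label{eq:increment}
 h(x+z\mathbf e_j)-h(x)\le\bar g_j(x+z\mathbf e_j)-\bar g_j(x)\qquad(z\ge0).
\end{equation}
Concavity and nonnegativity give $\bar g_j(X)-\bar g_j(X-z\mathbf e_j)\le(z/X_j)\bar g_j(X)$ for each $z\in N_j$. Summing over these points and applying the Mecke formula yields
\begin{equation}\label{eq:capacity}
 \int\E\bigl[\bar g_j(X+z\mathbf e_j)-\bar g_j(X)\bigr]\,\nu_j(dz)\le\E[\bar g_j(X)]=\E[g_j(Z_j;V_{-j})].
\end{equation}

\emph{Applying the removal rule.}
Give a point of size $z$, in any of the processes, the position $K(z)$. The positions form a unit-rate Poisson process on $(0,K(0+))$, with larger points coming first. Apply Lemma~\ref{lem:rule} to it, and set
\[
 b:=1+\int_0^{K(0+)}f(k)\,dk-\sum_j\sum_{z\in N_j}f(K(z)).
\]
Then $0\le b\le5$. Adding a point of size $z$ does not change $f(K(z))$. So for every function $F$ of linear growth, the Mecke formula gives
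\begin{equation}\label{eq:parts}
 \E[(1-b)F(X)]=\sum_j\int\E\bigl[f(K(z))\bigl(F(X+z\mathbf e_j)-F(X)\bigr)\bigr]\,\nu_j(dz).
\end{equation}
Take $F=h$. The right side of~\eqref{eq:increment} is nonnegative and $0\le f\le1$, so~\eqref{eq:capacity} gives
\[
 \E[(1-b)h(X)]\le\sum_j\E[g_j(Z_j;V_{-j})].
\]
By~\eqref{eq:delta}, it follows that $\Delta\le\E[b\,h(X)]\le\E[b\sum_jX_j]$. Now use~\eqref{eq:parts} with $F(x)=\sum_jx_j$, and put $\nu:=\sum_j\nu_j$:
\[
 \E\Bigl[b\sum_jX_j\Bigr]=d+\int z\bigl(1-\E f(K(z))\bigr)\,\nu(dz)\le d+\int z\,\gamma(K(z))\,\nu(dz).
\]
Finally, $\int_{z>t}\gamma(K(z))\,\nu(dz)=\Gamma(K(t))$. Integrating over $t$ completes the proof.
\end{proof}

\subsection{From the Bundle Price to the Poisson Intensity}

Choose each cap so that $\E[Y_j\wedge\kappa_j]=\rho_j$. This is possible because $Y_j$ is bounded and $\rho_j\le\E[Y_j]$. Lemma~\ref{lem:caps} then reads $A\le\rho+\Delta$.

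With this cap, a truncated mean of $Z_j$ is controlled by the Laplace transform of $Y_j$. Define
\[
 \eta(s):=\tfrac12\bigl(e^{-2s/5}+e^{-8s/5}\bigr).
\]

\begin{lemma}\label{lem:kernel}
For every $T>0$, $\E[Z_j\wedge T]\le T\,\E[1-\eta(Y_j/T)]$.
\end{lemma}
\begin{proof}
By scaling, take $T=1$. We drop the index on $\kappa_j$, and we may assume $\kappa>0$, since otherwise $Y_j=0$. Put $q(s):=\Pr[Y_j>s]$ and $a:=-\eta'$. The function $a$ decreases from $1$ to $0$. We must show $\int_\kappa^{\kappa+1}q\le\int_0^\infty aq$.

Both $a$ and $q$ are nonincreasing, and $\int_0^\kappa q=\rho_j$. Chebyshev's integral inequality therefore gives $\int_0^\kappa aq\ge\rho_j(1-\eta(\kappa))/\kappa$. Also $q(s)\le\rho_j/s$. Hence
\[
 \int_0^\infty aq-\int_\kappa^{\kappa+1}q\ge\rho_j\,\Phi(\kappa),
 \qquad
 \Phi(\kappa):=\frac{1-\eta(\kappa)}{\kappa}-\int_\kappa^{\kappa+1}\frac{1-a(s)}{s}\,ds.
\]
Appendix~\ref{app:kernel} shows that $\Phi\ge0$.
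\end{proof}

Now let
\[
 \Psi_j(\theta):=-\log\E e^{-\theta Y_j},\qquad
 C_j(T):=\frac T2\Bigl[\Psi_j\Bigl(\frac2{5T}\Bigr)+\Psi_j\Bigl(\frac8{5T}\Bigr)\Bigr].
\]
The function $\Psi_j$ is smooth and concave, with $0\le\Psi_j(\theta)\le\theta\E[Y_j]$. Hence $C_j$ is smooth, concave, nondecreasing, and bounded. We can thus use $d_j:=C_j(0+)$ and $K_j:=C_j'$ in~\eqref{eq:X}. With this choice,
\[
 d_j+\int(z\wedge T)\,\nu_j(dz)=C_j(T).
\]

\begin{lemma}\label{lem:dominate}
For every $T>0$, $\E[Z_j\wedge T]\le\E[X_j\wedge T]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kernel} and the arithmetic--geometric mean inequality,
\[
 \E[Z_j\wedge T]\le T\Bigl(1-\tfrac12e^{-\Psi_j(2/(5T))}-\tfrac12e^{-\Psi_j(8/(5T))}\Bigr)\le T\bigl(1-e^{-C_j(T)/T}\bigr).
\]
On the other hand, $(1-X_j/T)^+\le e^{-d_j/T}\prod_{z\in N_j}(1-z/T)^+$. By the exponential formula, the right side has mean $e^{-C_j(T)/T}$. Thus $\E[X_j\wedge T]\ge T(1-e^{-C_j(T)/T})$.
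\end{proof}

The extremal bundle value is $1+L$, where $\Pr[L>t]=1/(1+t)$. Define
\[
 \Psi_0(\theta):=-\log\E e^{-\theta L},\qquad
 C_0(T):=\frac T2\Bigl[\Psi_0\Bigl(\frac2{5T}\Bigr)+\Psi_0\Bigl(\frac8{5T}\Bigr)\Bigr],\qquad
 \Lambda(k):=\sup_{T>0}\{C_0(T)-kT\}.
\]
Regard $d\gamma$ as a probability measure on $(0,4]$. The following estimate is proved in Appendix~\ref{app:integral}.

\begin{lemma}\label{lem:integral}
$\int\Lambda(k)\,d\gamma(k)<3/8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, it suffices to show $\sigma+\Delta\le\frac{11}8B$ for a bounded priced instance. If $B=0$, then $\sigma=0$, every $Z_j$ vanishes, and $\Delta\le0$. Otherwise, scale so that $B=1$.

Then $\sigma+S$ is stochastically dominated by $1+L$. Taking Laplace transforms and using independence gives $\theta\sigma+\sum_{j\ge1}\Psi_j(\theta)\le\theta+\Psi_0(\theta)$ for every $\theta>0$. Therefore
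\[
 \sigma+d+\int_0^TK(t)\,dt=\sigma+\sum_{j\ge1}C_j(T)\le1+C_0(T)\qquad(T>0).
\]
Since $K$ is nonincreasing, for every $k>0$,
\[
 \sigma+d+\int_0^\infty(K(t)-k)^+\,dt
 =\sup_{T>0}\Bigl\{\sigma+d+\int_0^TK(t)\,dt-kT\Bigr\}\le1+\Lambda(k).
\]
Average this inequality with respect to $d\gamma(k)$, using $\Gamma(y)=\int(y-k)^+\,d\gamma(k)$. Theorem~\ref{thm:poisson} applies by Lemma~\ref{lem:dominate}, so
\[
 \sigma+\Delta\le\sigma+d+\int_0^\infty\Gamma(K(t))\,dt\le1+\int\Lambda\,d\gamma<\frac{11}8.\qedhere
\]
\end{proof}

\paragraph{Production Costs.}
Suppose there is one bidder and item $j$ costs the seller $\tau_j$. Take $\sigma=0$. The profit of any mechanism is at most $A$, and separate selling earns profit $\rho$. A bundle price with the option to return any item at cost, the mechanism of~\cite{MS21}, earns profit $B$. The inequality $A\le\rho+\frac{11}8B$ thus gives the factor $19/8$ for profit as well.

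\section{Bundling with Coefficient Near One}\label{sec:tradeoff}

We now prove Theorem~\ref{thm:tradeoff}. The double logarithm comes from the lower tail of the bundle value, which decays doubly exponentially on the scale of the separate revenue.

\subsection{The Upper Bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
Consider a bounded priced instance. If $\rho=0$, then $A\le0$ and $B=\sigma$, so assume $\rho>0$. Give every item the cap $\kappa_j:=\rho$. Put $W:=\sum_j(Y_j\wedge\rho)$ and $\mu:=\E[W]$.

The $j$th increment in $\Delta$ is at most $Z_j$. It is also at most $u(V)$, which we use for an item with the largest excess. Since $\sum_j\Pr[Y_j>t]\le\rho/t$,
\[
 \Delta\le\E\Bigl[\sum_jZ_j-\max_jZ_j\Bigr]
 \le\frac12\int_0^\infty\Bigl(\sum_j\Pr[Z_j>t]\Bigr)^2dt
 \le\frac12\int_0^\infty\frac{\rho^2\,dt}{(\rho+t)^2}=\frac\rho2.
\]
The middle step bounds the number of excesses above $t$, less one, by the number of pairs of them. Lemma~\ref{lem:caps} now gives $A\le\mu+\frac32\rho$.

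Let $\lambda:=\log(1+1/\varepsilon)\ge1$ and $\theta:=\lambda/\rho$. Using $\log x\le x-1$ for each item,
\[
 \log\E e^{-\theta W}+\theta\mu
 \le\theta\int_0^\rho(1-e^{-\theta t})\frac\rho t\,dt
 =\lambda\int_0^\lambda\frac{1-e^{-s}}s\,ds\le\lambda(1+\log\lambda).
\]
By Markov's inequality, $W<\mu-(2+\log\lambda)\rho$ with probability at most $e^{-\lambda}$. As $S\ge W$ and $1-e^{-\lambda}=1/(1+\varepsilon)$, we get
\[
 (1+\varepsilon)B\ge\sigma+\mu-(2+\log\lambda)\rho.
\]
Hence $\sigma+A\le(\log\lambda+\frac72)\rho+(1+\varepsilon)B$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{A Matching Lower Bound}

The instance has a group of items that sells well as its own bundle but is occasionally worth nothing. Next to a large, nearly constant value, this small risk is enough to keep the grand bundle from earning anything on the group.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
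Put $c:=1/\varepsilon$ and $\ell:=\lfloor(\log c)/4\rfloor$, with $\varepsilon$ small. Take $2\ell$ independent items with values in $[0,1]$ and
\[
 \Pr[V_j>t]=\frac1{2(\ell t\vee1)}\qquad(0\le t<1).
\]
Their separate revenue is one. Their total $W$ has mean $\mu:=1+\log\ell$ and variance at most $2$. By Chebyshev's inequality, the price $\mu-\mu^{2/3}$ for this group earns $(1-o(1))\mu$.

Moreover, $\Pr[W=0]=4^{-\ell}\ge c^{-1/2}$ and $W\le2\ell\le\sqrt c$. So every price above $c$ for the value $c+W$ earns at most $(c+\sqrt c)(1-c^{-1/2})<c$. Thus $\REV(c+W)=c$.

We use two facts from the proof of~\cite[Lemma 5.1]{Hua26}. There are finite groups of independent items whose totals $U$ satisfy $\E|U-c|\to0$ while their separate revenues tend to zero. Also, $\sqrt{\REV(X+X')}\le\sqrt{\REV(X)}+\sqrt{\E[X']}$ for nonnegative $X$ and $X'$.

Add such a group, and pass to the limit with $\varepsilon$ fixed. Then $\SREV$ tends to one. The second fact, with $X=c+W$ and $X'=|U-c|$, gives $\limsup\BREV\le c$. Selling the two groups as two bundles gives $\liminf\REV\ge c+(1-o(1))\mu$. Therefore
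\[
 \alpha\ge(1-o(1))\mu-\varepsilon c=(1-o(1))\log\log(1/\varepsilon).\qedhere
\]
\end{proof}

\section{Conclusion and Discussion}

Separate selling and VCG with entry fees approximate the optimal dominant-strategy revenue within $19/8$, for any number of bidders. The trade-off between their coefficients is settled to leading order as the second coefficient approaches one.

The exact one-bidder ratio remains open. Our proof has two visible losses. It uses convexity of utility only along one coordinate at a time. It also optimizes the scale $T$ separately for each level $k$, although one instance need not be extremal at all levels together. A second question is whether $19/8$ also holds against the Bayesian optimum for independent bidders.

\appendix

\section{The Inequality $\Phi\ge0$}\label{app:kernel}

We have $\Phi(\infty)=0$. Differentiating the definition in Lemma~\ref{lem:kernel} gives
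\[
 -\Phi'(s)=\frac{e^{-8s/5}Q(s)}{s^2(1+s)},\qquad
 Q(s):=e^{8s/5}\bigl[1-(1+s)\eta(s)-s^2a(s+1)\bigr].
\]
Explicitly,
\[
 Q(s)=e^{8s/5}-e^{6s/5}\Bigl(\frac{1+s}2+\frac{e^{-2/5}}5s^2\Bigr)-\frac{1+s}2-\frac{4e^{-8/5}}5s^2.
\]
Write $Q(s)=\sum_iq_is^i$. Then $q_0=q_1=0$, $q_2=0.0244\ldots$, and
\[
 q_i=\frac{(6/5)^i}{i!}\Bigl[\Bigl(\frac43\Bigr)^i-\frac12-\frac{5i}{12}-\frac{5e^{-2/5}}{36}\,i(i-1)\Bigr]\qquad(i\ge3).
\]
For $i=3,\dots,7$, the bracket is $0.062$, $-0.123$, $-0.231$, $-0.174$, $0.165$, to three decimals. It stays positive for $i>7$, because from $i=7$ on each subtracted term grows by a factor of at most $(i+1)/(i-1)\le4/3$. Also $0<q_3<q_2<1/40$.

Drop the two positive terms $q_2s^2$ and $q_3s^3$. This gives
\[
 \Phi(\kappa)\ge\widetilde\Phi(\kappa):=\int_\kappa^\infty\frac{e^{-8s/5}}{1+s}\sum_{i\ge4}q_is^{i-2}\,ds.
\]
The sum $\sum_{i\ge4}q_is^{i-6}$ is increasing in $s$, so the integrand is first negative and then positive. Thus $\widetilde\Phi$ rises and then falls to zero, and it suffices to check $\widetilde\Phi(0)\ge0$.

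Let $I(x):=\int_0^x(1-e^{-s})\,ds/s$, so that $I(x)\le x-x^2/4+x^3/18-x^4/96+x^5/600$. Then
\[
 \Phi(0+)=1-\tfrac15I(2/5)-\tfrac45I(8/5)\ge1-\tfrac15(0.364)-\tfrac45(1.137)>0.017.
\]
The dropped terms contribute at most $\frac1{40}\int_0^\infty e^{-8s/5}\,ds=1/64<0.016$. Hence $\widetilde\Phi(0)>0$.

\section{Proof of Lemma~\ref{lem:integral}}\label{app:integral}

We evaluate $\Lambda$ at fifteen points and use convexity between them.

\paragraph{Formulas for $\Lambda$.}
Let $E_1(\theta):=\int_\theta^\infty e^{-s}\,ds/s$ be the exponential integral. Then $\E e^{-\theta L}=1-\theta e^\theta E_1(\theta)$. Put
\[
 \xi(\theta):=\frac1{1-\theta e^\theta E_1(\theta)}-1-\theta.
\]
By definition, $\Psi_0(\theta)=\log(1+\theta+\xi(\theta))$. Differentiation gives $\theta\Psi_0'(\theta)=\xi(\theta)$. Consequently,
\[
 H(\theta):=\Psi_0(\theta)-\theta\Psi_0'(\theta)=\log(1+\theta+\xi(\theta))-\xi(\theta)\le\theta.
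\]
The function $C_0$ is strictly concave. The supremum defining $\Lambda(k)$ is therefore attained where $C_0'(T)=k$, and $\Lambda'(k)=-T$ there. Writing $T=2/(5\theta)$, we obtain the parametrization
\begin{equation}\label{eq:param}
 k=\frac{H(\theta)+H(4\theta)}2,\qquad \Lambda(k)=\frac{\xi(\theta)+\xi(4\theta)}{5\theta}.
\end{equation}
It covers every $k>0$, since $H$ increases from $0$ to $\infty$. The bound $H(\theta)\le\theta$ gives $kT\le1$, that is, $-\Lambda'(k)\le1/k$.

\paragraph{The Certificate.}
Table~\ref{tab:values} lists $\xi(2^l)$ to six significant digits. The columns $k_l$ and $\Lambda_l$ are upper bounds on the two quantities in~\eqref{eq:param} at $\theta=2^l$. Since $\Lambda$ is nonincreasing, $\Lambda(k_l)\le\Lambda_l$.

The last column is an upper bound $\gamma_l$ on the average of $\gamma$ over $[k_l,k_{l+1}]$. It is computed from~\eqref{eq:gamma} and
\[
 \Gamma(s)=1-(1+s)e^{-s},\qquad
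 \Gamma(1+s)=2-e^{-s-1}\bigl(e+2+(e+1)s+s^2\bigr)\qquad(0\le s\le1).
\]

\begin{table}[ht]
\centering
\begin{tabular}{rllll}
\toprule
$l$ & $\xi(2^l)$ & $k_l$ & $\Lambda_l$ & $\gamma_l$\\
\midrule
$-8$ & 0.0159788 & 0.0088 & 3.1183 & 0.0127\\
$-7$ & 0.0270846 & 0.0168 & 2.5536 & 0.0235\\
$-6$ & 0.0449237 & 0.0312 & 2.0366 & 0.0422\\
$-5$ & 0.0726628 & 0.0570 & 1.5762 & 0.0730\\
$-4$ & 0.114184 & 0.1013 & 1.1791 & 0.1200\\
$-3$ & 0.173613 & 0.1749 & 0.8488 & 0.1841\\
$-2$ & 0.254260 & 0.2920 & 0.5854 & 0.2588\\
$-1$ & 0.356856 & 0.4695 & 0.3851 & 0.3266\\
$0$ & 0.477378 & 0.7241 & 0.2409 & 0.3654\\
$1$ & 0.605646 & 1.0677 & 0.1433 & 0.4325\\
$2$ & 0.726806 & 1.5023 & 0.0813 & 0.4960\\
$3$ & 0.826765 & 2.0195 & 0.0443 & 0.5780\\
$4$ & 0.898584 & 2.6025 & 0.0234 & 0.5961\\
$5$ & 0.944198 & 3.2316 & 0.0121 & 0.6270\\
$6$ & 0.970551 & 3.8897 & 0.0062 & \\
$7$ & 0.984843 & & & \\
$8$ & 0.992307 & & & \\
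\bottomrule
\end{tabular}
\caption{The values used to bound $\int\Lambda\,d\gamma$.}
\label{tab:values}
\end{table}

By convexity, $\Lambda$ lies below the piecewise linear interpolation of the points $(k_l,\Lambda_l)$. To the right of $k_6$, it is at most $\Lambda_6$. To the left of $k_{-8}$, it is at most $\Lambda_{-8}+\log(k_{-8}/k)$. Integrate this upper bound by parts, and use $\gamma(k)\le k$ on the first interval:
\[
 \int\Lambda\,d\gamma\le k_{-8}+\sum_{l=-8}^{5}(\Lambda_l-\Lambda_{l+1})\gamma_l+\Lambda_6
 \le0.0088+0.3582+0.0062=0.3732<\frac38.
\]
This proves Lemma~\ref{lem:integral}.

\end{document}
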